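\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Uf}{\mathcal{U}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Arr}{\mathrm{Arrow}}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\GPHP}{\mathrm{GPHP}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\zj}{\mathbf{0}'}
\newcommand{\zjj}{\mathbf{0}''}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}

\usepackage{hyperref}

\title[Arrow's theorem, induction, and pigeonhole principles]%
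    {Arrow's theorem, induction, \\ and pigeonhole principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies how much induction is needed to prove Arrow's impossibility theorem. We prove its first-order formalisation in $\I\Delta_0$, which establishes a conjecture of Eastaugh without the exponentiation axiom that the conjecture allows. His second-order formalisation, by contrast, is equivalent to $\Sigma^0_1$ induction over $\RCA_0^*$. For $\Delta_{k+1}$-definable social welfare functions on the unrestricted domain, Arrow's theorem lies strictly between two pigeonhole principles: it is unprovable in $\I\Sigma_k+\exp$, yet strictly weaker than $\Sigma_{k+1}$ collection. Finally we show that Fishburn's possibility theorem is equivalent to $\ACA_0$ over $\RCA_0^*$, and we classify the degrees of its solutions, answering a question left open by Mihara.
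\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Arrow's impossibility theorem \cite{Arrow} limits the ways in which a finite electorate can combine individual rankings into a collective one. Fishburn \cite{Fishburn} showed that infinite electorates escape this limitation. Kirman and Sondermann \cite{KS} explained both facts: the coalitions which can impose their preferences form an ultrafilter, and dictators correspond to principal ultrafilters.

To state these results, let $V$ be a nonempty set of \emph{voters}, $X$ a set of at least three \emph{alternatives}, and $W$ the set of weak orders (total preorders) on $X$. For $R\in W$ we write $x\lesssim_R y$ if $R$ ranks $x$ at least as highly as $y$, and $x<_R y$ if it ranks $x$ strictly higher. A \emph{profile} is a function $f:V\to W$. A \emph{social welfare function} is a map $\sigma$ from a family of profiles to $W$ with the following properties.
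\begin{enumerate}
\item Unanimity: if $x<_{f(v)}y$ for every $v\in V$, then $x<_{\sigma(f)}y$.
\item Independence: if $f(v)$ and $g(v)$ agree on $\{x,y\}$ for every $v\in V$, then so do $\sigma(f)$ and $\sigma(g)$.
\end{enumerate}
A voter $d$ is a \emph{dictator} if $x<_{f(d)}y$ always implies $x<_{\sigma(f)}y$. Suppose that the domain is \emph{unrestricted}, meaning that every profile is allowed. Arrow's theorem says that if $V$ is finite then every social welfare function has a dictator, and Fishburn's that if $V$ is infinite then some social welfare function has none.

Eastaugh \cite{Eastaugh} brought these theorems into reverse mathematics by defining \emph{countable societies}. He proved Arrow's theorem in $\RCA_0$, deduced that its first-order formalisation is provable in primitive recursive arithmetic, and conjectured that $\I\Delta_0+\exp$ suffices \cite[conjecture~4.6]{Eastaugh}. He also proved that Fishburn's theorem for countable societies ($\FPT$) is equivalent to $\ACA_0$ over $\RCA_0$, and asked for finer information on the degrees of non-dictatorial social welfare functions. Mihara \cite{Mihara97,Mihara99} had earlier studied the society whose coalitions are the computable sets. He showed that it has no computable non-dictatorial social welfare function, but has one computable from $\zjj$. Whether $\zj$ is enough was left open, as Eastaugh points out. In proof complexity, Istrate, Bonchi\c{s} and Cr\u{a}ciun \cite{IBC} gave quasipolynomial-size Frege proofs of Arrow's theorem, of polynomial size when the number of voters is fixed.

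We find that the strength of Arrow's theorem depends on how the society and its social welfare function are presented. The first case is that of a finite table.

\begin{thm}
\label{thm:first}
The first-order formalisation of Arrow's theorem is provable in $\I\Delta_0$, and hence in $\I\Delta_0+\exp$.
\end{thm}

The proof, in \S\ref{sec:induction}, also applies when $\sigma$ is given by a bounded formula and has no table. It yields polynomial-size refutations in tree-like resolution for any number of voters (corollary~\ref{cor:res}). For Eastaugh's second-order statement, on the other hand, we obtain a reversal. The base theory $\RCA_0^*$ is $\RCA_0$ with $\Sigma^0_1$ induction weakened to $\Sigma^0_0$ induction and exponentiation.

\begin{thm}
\label{thm:second}
Over $\RCA_0^*$, Arrow's theorem for finite societies is equivalent to $\Sigma^0_1$ induction.
\end{thm}

The reversal uses a society in which some sets of voters are not coalitions. One would like a similar equivalence for the unrestricted domain, and the natural candidate concerns definable social welfare functions. Let $\Arr(\Delta_{k+1})$ be Arrow's theorem for those which are $\Delta_{k+1}$-definable; when $k=0$, they are the ones computed by a program that halts on every profile. The usual proofs use $\Delta_{k+1}$ induction. In \S\ref{sec:definable} we show that there is no reversal to it.

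Write $\Sigma_{k+1}$-$\WPHP$ for the weak pigeonhole principle, that for no $x\geq1$ is there a $\Sigma_{k+1}$-definable injection from $[0,2x)$ to $[0,x)$. Write $\Sigma_{k+1}$-$\GPHP$ for the generalised pigeonhole principle \cite{Kaye95}, that for every $x$ there is a $y$ with no such injection from $[0,y)$ to $[0,x)$.

\begin{thm}
\label{thm:definable}
Let $k\geq0$.
\begin{enumerate}
\item Over $\I\Sigma_k+\exp$,
\[
\Sigma_{k+1}\text{-}\WPHP\ \Longrightarrow\ \Arr(\Delta_{k+1})\ \Longrightarrow\ \Sigma_{k+1}\text{-}\GPHP.
\]
\item There is a model of $\I\Sigma_k+\exp+\Arr(\Delta_{k+1})$ in which $\Sigma_{k+1}$-$\WPHP$ fails.
\item There is a model of $\I\Sigma_k+\exp$ in which $\Arr(\Delta_{k+1})$ fails, although there is no $\Sigma_{k+1}$-definable injection from $[0,rx)$ to $[0,x)$ with $x\geq1$ and $r$ nonstandard.
\end{enumerate}
\end{thm}

So neither implication reverses. Part~3 also shows that the constant ratio in $\WPHP$ is essential: forbidding injections from $[0,x^2)$ to $[0,x)$ for $x\geq2$, for example, does not yield Arrow's theorem. With $k=0$ we see that Eastaugh's conjecture, true for tables, is false for programs. Since $\Sigma_{k+1}$ collection implies $\Sigma_{k+1}$-$\WPHP$ \cite{DP}, it is strictly stronger than $\Arr(\Delta_{k+1})$. The closest earlier work here is by Belanger, Chong, Wang, Wong and Yang \cite{BCWWY}, who separated $\WPHP$ from collection and from the cardinality scheme.

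Our last result, proved in \S\ref{sec:fpt}, sharpens Eastaugh's analysis of Fishburn's theorem.

\begin{thm}
\label{thm:fpt}
\leavevmode
\begin{enumerate}
\item $\FPT$ is equivalent to $\ACA_0$ over $\RCA_0^*$.
\item $\FPT$ is Weihrauch equivalent to $\WKL'$, the jump of weak K\H{o}nig's lemma.
\item Up to Medvedev equivalence, the sets of non-dictatorial social welfare functions of computable infinite societies are exactly the nonempty $\Pi^0_1(\zj)$ subclasses of $2^\N$.
\item The oracles which compute a non-dictatorial social welfare function for every computable infinite society are exactly those of PA degree over $\zj$. The same oracles are exactly those which compute one for Mihara's society.
\end{enumerate}
\end{thm}

In particular $\zj$ is not enough for Mihara's society, but an oracle strictly below $\zjj$ is. The proof reduces these questions to known results on cluster points \cite{BGM,Kreuzer}. PA degrees over $\zj$ arise in a similar way for cohesive sets \cite{JSt}, and for ultrafilter bases on the primitive recursive sets \cite[theorem~6.3]{LMNS}.

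\section{Preliminaries}
\label{sec:prelims}

\subsection{Weak systems of arithmetic}
\label{sec:systems}

Our reference for first-order arithmetic is \cite{HP}, particularly \S\S I.1, I.2 and V.3. There are $\Delta_0$ formulas expressing $y=2^x$ and $\bit(u,i)$, that the $i$th binary digit of $u$ is $1$. A set is \emph{coded} if it has the form $\{i:\bit(u,i)\}$. The theory $\I\Delta_0$ proves that if $2^l$ exists, then every $\Delta_0$-definable subset of $[0,l)$ has a code below $2^l$. In $\I\Delta_0+\exp$ the elementary functions are total, have $\Delta_0$ graphs, and may be used in bounded induction. This gives the usual theory of coded sets, their cardinalities, and coded sums.

Let $T_k=\I\Sigma_k+\exp$, where $\I\Sigma_0$ is $\I\Delta_0$. Let $\Gamma_k$ be the closure of $\Sigma_k$ under connectives and bounded quantifiers. We use the following standard facts about $T_k$.
\begin{enumerate}
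\item Every bounded $\Gamma_k$-definable set is coded. Hence induction and the least number principle hold for $\Gamma_k$ formulas.
\item Every $\Gamma_k$ formula is equivalent to a $\Sigma_{k+1}$ formula.
\item (Strong collection, for $k\geq1$.) If $\psi$ is $\Sigma_k$, then for every $y$ there is an $s$ such that for all $i<y$, $\exists w\,\psi(i,w)$ implies $\exists w<s\,\psi(i,w)$.
\end{enumerate}
Definitions may contain parameters, and $\omega$ denotes the standard numbers.

The second-order theory $\RCA_0^*$ consists of the basic arithmetical axioms, exponentiation, $\Delta^0_1$ comprehension and $\Sigma^0_0$ induction. It does not prove $\Sigma^0_1$ induction \cite{SS}. In it every bounded set is coded, and a function defined by a search which always terminates exists. For $\RCA_0$ and $\ACA_0$ see \cite{Simpson}.

\subsection{Countable societies}

We recall the definition from \cite[\S3]{Eastaugh}.

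\begin{dfn}[countable societies]
\label{dfn:society}
A \emph{countable society} consists of a nonempty $V\subseteq\N$, a finite $X$ with $|X|\geq3$, a sequence $\langle A_i:i\in\N\rangle$ of subsets of $V$, and a sequence $\langle f_i:i\in\N\rangle$ of profiles, subject to three conditions.
\begin{enumerate}
\item The $A_i$ include $V$ and all singletons, and are closed under Boolean operations.
\item There is a function $\mu$ with $A_{\mu(i,x,y)}=\{v:x\lesssim_{f_i(v)}y\}$.
\item There is a function $e$ with the following property. Let $p$ list $W$ without repetition, and let $s$ be a sequence of length $l$, where $1\leq l\leq|W|$. Then $f_{e(p,s)}(v)=p(j)$ if $j$ is the unique index below $l-1$ with $v\in A_{s(j)}$, and $f_{e(p,s)}(v)=p(l-1)$ if there is no such unique index.
\end{enumerate}
The society is \emph{finite} if $V$ is, and \emph{computable} if all these data are computable.
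\end{dfn}

A social welfare function for such a society is given on indices, as a map $\sigma:\N\to W$. \emph{Arrow's theorem for finite societies} says that every social welfare function for a finite society has a dictator. $\FPT$ says that every infinite countable society has a social welfare function without one.

\section{Decisive coalitions}
\label{sec:decisive}

We first arrange the classical argument so that its use of induction is confined to one formula. The ingredients come from Arrow \cite{Arrow}, Sen \cite{Sen} and Kirman and Sondermann \cite{KS}, and from Armstrong \cite{Armstrong} for general algebras of coalitions.

\begin{dfn}[domains]
A \emph{domain} on $V$ and $X$ consists of a family of subsets of $V$, called \emph{coalitions}, and a family of profiles, satisfying the following conditions.
\begin{enumerate}[label=(D\arabic*)]
\item $V$ and all singletons are coalitions, and the coalitions are closed under intersection and complement.
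\item For every profile $f$ in the family and all $x,y$, the set $\{v:x\lesssim_{f(v)}y\}$ is a coalition.
\item If at most four coalitions partition $V$, then every profile constant on each of them is in the family.
\end{enumerate}
\end{dfn}

Every countable society is a domain. For (D3), merge the pieces which carry the same order and apply $e$.

When we specify a weak order on three alternatives, the others are placed below them in a fixed way. Fix distinct $\sa,\sbb,\scc\in X$. For a coalition $C$, let $g_C$ be the profile in which members of $C$ rank $\sa<\sbb<\scc$ and non-members rank $\sbb<\sa<\scc$. A coalition is \emph{decisive for $(x,y)$} if $x<_{\sigma(f)}y$ whenever all its members strictly prefer $x$ to $y$ in $f$. It is \emph{decisive} if this holds for all pairs of distinct alternatives.

\begin{lem}
\label{lem:ks}
Let $\sigma$ be a social welfare function on a domain. The decisive coalitions form an ultrafilter $\Uf_\sigma$, and $C\in\Uf_\sigma$ if and only if $\sa<_{\sigma(g_C)}\sbb$. Moreover, $\{d\}\in\Uf_\sigma$ if and only if $d$ is a dictator. The proof uses no induction.
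\end{lem}

\begin{proof}
Say that $C$ \emph{wins} $(x,y)$ if $x<_{\sigma(f)}y$ for some profile $f$ in which members of $C$ have $x<y$ and non-members have $y<x$. By independence the same then holds for every such profile. Such profiles exist by (D3), so a coalition decisive for $(x,y)$ wins $(x,y)$.

\emph{Step 1: a coalition which wins some pair is decisive.}
Suppose $C$ wins $(x,y)$, and let $z\notin\{x,y\}$. Let $f$ be a profile in which all members of $C$ have $x<z$. Let $g$ be the profile in which members rank $x<y<z$, while non-members put $y$ strictly above $x$ and $z$ and compare $x$ with $z$ as in $f$. It is in the domain by (D1)--(D3). Then $x<_{\sigma(g)}y$ because $C$ wins $(x,y)$, and $y<_{\sigma(g)}z$ by unanimity. So $x<_{\sigma(g)}z$, and $x<_{\sigma(f)}z$ by independence. Thus $C$ is decisive for $(x,z)$.

Symmetrically, $C$ is decisive for $(z,y)$: let members rank $z<x<y$, and let non-members put $x$ strictly below $z$ and $y$. Every ordered pair of distinct alternatives can be reached from $(x,y)$ by one, two or three moves of these two kinds. For instance, $(y,x)$ is reached through $(x,z)$ and $(y,z)$. Hence $C$ is decisive.

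\emph{Step 2: if a decisive coalition is the disjoint union of coalitions $C_0$ and $C_1$, then one of them is decisive.}
Let $h$ be the profile with
\[
h(v)=\begin{cases}
\sa<\sbb<\scc&\text{if }v\in C_0,\\
\sbb<\scc<\sa&\text{if }v\in C_1,\\
\scc<\sa<\sbb&\text{otherwise.}
\end{cases}
\]
By decisiveness $\sbb<_{\sigma(h)}\scc$, so either $\sa<_{\sigma(h)}\scc$ or $\sbb<_{\sigma(h)}\sa$. In the first case $C_0$ wins $(\sa,\scc)$, and in the second $C_1$ wins $(\sbb,\sa)$. Step~1 now applies.

By unanimity $V$ is decisive, and a coalition containing a decisive one is decisive. The profile $g_C$ shows that $C$ and a coalition disjoint from $C$ cannot both be decisive. In particular $\emptyset$ is not decisive. By step~2, every coalition or its complement is decisive. If $C$ and $C'$ are decisive, then $C\setminus C'$ is not, so $C\cap C'$ is decisive by step~2. The characterisation by $g_C$ follows from step~1, and the claim about dictators holds by definition.
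\end{proof}

The next lemma is a form of the pivotal voter argument \cite{Barbera,Geanakoplos}.

\begin{lem}
\label{lem:pivot}
Suppose also that $V\subseteq\N$ and that $\sigma$ has no dictator. Let $\varphi(j)$ say that $V\cap[0,j)$ is a coalition which is not decisive. Then $\varphi(0)$ holds and $\varphi(j)$ implies $\varphi(j+1)$, but $\varphi(n)$ fails if $V\subseteq[0,n)$.
\end{lem}

\begin{proof}
The empty set is not decisive, and $V$ is. Passing from $j$ to $j+1$ adds either nothing or a singleton which is not decisive, so (D1) and step~2 give the implication.
\end{proof}

\section{Arrow's theorem and induction}
\label{sec:induction}

\subsection{Bounded arithmetic}
\label{sec:bounded}

Let $V=[0,n)$ and $X=[0,m)$, and suppose $q=2^{nm^2}$. We code a profile by the number $f<q$ such that
\[
x\lesssim_{f(v)}y\ \leftrightarrow\ \bit(f,(vm+x)m+y).
\]
For a formula $S(f,x,y)$, read as $x\lesssim_{\sigma(f)}y$, let $\Arr(S)$ be the following statement: for all $n\geq1$, $m\geq3$ and $q$ with $q=2^{nm^2}$, if $S$ defines a social welfare function on all the profiles $f<q$, then some $d<n$ is a dictator. The formula $S$ may mention $n$, $m$ and other parameters. Apart from the initial quantifiers and those in $S$, every quantifier here is bounded by $q$.

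The \emph{first-order formalisation} of Arrow's theorem is the $\Pi_1$ sentence $\forall s\,\Arr(S_s)$, where $S_s(f,x,y)$ is $\bit(s,(fm+x)m+y)$, so that $s$ is the table of $\sigma$. Theorem~\ref{thm:first} is therefore a special case of the following.

\begin{thm}
\label{thm:bounded}
$\I\Delta_0$ proves $\Arr(S)$ for every $\Delta_0$ formula $S$.
\end{thm}

\begin{proof}
Take as coalitions all coded subsets of $[0,n)$. Each set or profile demanded by (D1)--(D3) is a $\Delta_0$-definable subset of $[0,nm^2)$. It therefore has a code, since $q$ exists. So we have a domain, and lemmas \ref{lem:ks} and~\ref{lem:pivot} apply. The formula $\varphi(j)$ is $\Delta_0$, because coalitions and profiles are bounded by $q$. If there were no dictator, it would contradict $\Delta_0$ induction.
\end{proof}

No particular coding is fixed in \cite{Eastaugh}, but for the conjecture the choice is immaterial. Suppose that the coalitions, the profiles and the values of $\sigma$ are given by any finite lists whose entries can be read off by elementary functions. Then $\varphi$ is a bounded formula in these functions, and the same proof goes through in $\I\Delta_0+\exp$.

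The propositional formula $\Arr_{m,n}$ of \cite{IBC} concerns linear orders. It has a variable $X_{f,R}$, meaning $\sigma(f)=R$, for each profile $f$ and order $R$, so there are $(m!)^{n+1}$ variables. Its clauses say that for each $f$ exactly one $X_{f,R}$ is true, and that unanimity and independence hold. For each voter $d$ there is also the non-dictatorship clause $\bigvee_f\neg X_{f,f(d)}$.

\begin{cor}
\label{cor:res}
For $m\geq3$ and $n\geq2$, the formula $\Arr_{m,n}$ has a tree-like resolution refutation with $(m!)^{n+O(\log n)}$ lines. Every resolution refutation has at least $(m!)^n$ lines.
\end{cor}

\begin{proof}
For the upper bound it suffices to give a decision tree of this size which finds a falsified clause \cite{Krajicek}. Put $N=m!$. To \emph{evaluate} a profile $f$, query all the $X_{f,R}$, stopping if a clause is falsified. This takes $O(N^2)$ nodes and leaves at most $N$ open branches, each of which determines $\sigma(f)$.

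Let $p_j=g_{[0,j)}$. Evaluate $p_0$ and $p_n$. Unless unanimity fails, a binary search with $\lceil\log_2n\rceil$ further evaluations finds $d$ with $\sbb<_{\sigma(p_d)}\sa$ and $\sa<_{\sigma(p_{d+1})}\sbb$. Now query the $N^n$ variables $X_{f,f(d)}$ in turn. If all are true, the non-dictatorship clause for $d$ is falsified. At the first false one, evaluate $f$ to obtain $x,y$ with $x<_{f(d)}y$ and $y<_{\sigma(f)}x$.

The proof of lemma~\ref{lem:ks} refutes this situation with three applications of step~1. The first is to $[0,d+1)$, and gives $\sbb<_{\sigma(h)}\scc$ for the profile $h$ of step~2 with $C_0=[0,d)$ and $C_1=\{d\}$. The other two treat the two cases of step~2, and contradict the values at $p_d$ and at $f$ respectively. Each application makes at most three moves, and each move involves two profiles. These at most $18$ profiles can be taken to be linear, and depend only on $d,f,x,y$. Evaluating them therefore reveals a falsified clause. The whole tree has $N^{n+O(\log n)}$ nodes.

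For the lower bound, every refutation uses a non-dictatorship clause, since a dictatorship satisfies the other clauses. Such a clause has $N^n$ literals, and a resolution step removes only one.
\end{proof}

\subsection{A reversal to $\Sigma^0_1$ induction}

In a countable society, an index for $g_{A_i}$ can be computed from $i$ using $e$. By lemma~\ref{lem:ks} and $\Delta^0_1$ comprehension, the set $\{i:A_i\in\Uf_\sigma\}$ exists. Thus the Kirman--Sondermann theorem for countable societies is provable in $\RCA_0^*$. Arrow's theorem is not, because when induction fails there is a finite society in which majority rule is transitive.

\begin{proof}[Proof of theorem~\ref{thm:second}]
If $V$ is bounded, then $A_i=V\cap[0,j)$ is a bounded formula, so the formula $\varphi$ of lemma~\ref{lem:pivot} is $\Sigma^0_1$. Hence $\Sigma^0_1$ induction implies Arrow's theorem, as was shown in \cite{Eastaugh}.

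Conversely, suppose that $\psi$ is $\Sigma^0_1$, that $\psi(0)$ and $\forall j(\psi(j)\to\psi(j+1))$ hold, and that $\psi(n)$ fails. The $\Sigma^0_1$-definable class $I=\{j<n:\psi(j)\}$ contains $0$ and is closed under successor. Let $V=[0,2^{n+1})$ and $X=\{\sa,\sbb,\scc\}$, so that $|W|=13$. Call $B\subseteq V$ \emph{small} if $|B|\leq2^j$ for some $j\in I$. Singletons are small, the union of two small sets is small, and a small set contains at most a quarter of the voters.

The coalitions will be the small sets and their complements. The profiles will be the functions $V\to W$ which are constant outside a small set. Both families are nonempty $\Sigma^0_1$-definable classes of codes. We can therefore list them as sequences $\langle A_i\rangle$ and $\langle f_i\rangle$: an index consisting of a code and a witness to its membership names that code, and any other index names a fixed member.

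Condition~1 of definition~\ref{dfn:society} is clear. Each set $\{v:x\lesssim_{f_i(v)}y\}$ is small or has a small complement. The function required in condition~3 depends only on membership in at most $13$ coalitions, so it is constant outside a union of $13$ small sets, which is small. Thus the indices required in conditions 2 and~3 exist. As $V$ is bounded, we can recognise them by a bounded formula, and so $\mu$ and $e$ can be defined by search. We have a finite society.

Let $\sigma(i)$ be the order held by more than half of the voters in $f_i$. This function exists by $\Delta^0_1$ comprehension. Since any two majorities meet, for all $i,j$ there is a voter $v$ with $f_i(v)=\sigma(i)$ and $f_j(v)=\sigma(j)$. Unanimity and independence follow. Every voter $d$ is outvoted in $g_{\{d\}}$, so there is no dictator.
\end{proof}

\section{Definable social welfare functions}
\label{sec:definable}

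We return to the unrestricted domain of \S\ref{sec:bounded}, and fix $k\geq0$.

\begin{dfn}
$\Arr(\Delta_{k+1})$ is the scheme which asserts, for $\Sigma_{k+1}$ formulas $S$ and $S'$, that the conclusion of $\Arr(S)$ holds for any $n$, $m$ and parameters for which its hypothesis holds and $S(f,x,y)\leftrightarrow\neg S'(f,x,y)$ for all profiles $f$ and all $x,y<m$.
\end{dfn}

\subsection{Ultrafilters and pigeonhole principles}

Throughout this subsection we work in a model $M$ of $T_k$. An \emph{ultrafilter on $n$} is an ultrafilter on the algebra of coded subsets of $[0,n)$. It is \emph{principal} if it contains a singleton.

\begin{lem}
\label{lem:uf}
$\Arr(\Delta_{k+1})$ holds if and only if every $\Delta_{k+1}$-definable ultrafilter on every $n\geq1$ is principal.
\end{lem}

\begin{proof}
If $\sigma$ is $\Delta_{k+1}$-definable then so is $\Uf_\sigma$, by lemma~\ref{lem:ks}, because $C\mapsto g_C$ is elementary. If $\Uf_\sigma$ is principal, $\sigma$ has a dictator. Conversely, given a $\Delta_{k+1}$-definable ultrafilter $\Uf$, take three alternatives and put
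\begin{equation}
\label{eq:rule}
x\lesssim_{\sigma(f)}y\ \leftrightarrow\ \{v:x\lesssim_{f(v)}y\}\in\Uf.
\end{equation}
This relation is total since $\Uf$ is an ultrafilter, and transitive since $\Uf$ is a filter. Unanimity and independence are immediate. If $d$ is a dictator, the profile $g_{\{d\}}$ shows that $\{d\}\in\Uf$.
\end{proof}

A $\Sigma_{k+1}$-definable subset of $[0,y)$ can be written as $\{i<y:\exists t\,\gamma(i,t)\}$ with $\gamma\in\Gamma_k$. Its \emph{enumeration} is the increasing family of coded sets
\[
E_s=\{i<y:\exists t\leq s\,\gamma(i,t)\}.
\]
Let $L_s$ list $E_s$ in order of least witness, with ties broken numerically. By the facts in \S\ref{sec:systems}, $L_s$ is coded and the function $s\mapsto L_s$ is $\Sigma_{k+1}$-definable. If $s\leq t$, then $L_s$ is an initial segment of $L_t$. We call the enumeration a \emph{process on $y$} if $y\geq1$ and every $i<y$ lies in some $E_s$. Without $\Sigma_{k+1}$ collection, no single $E_s$ need be all of $[0,y)$. The following observation is taken from \cite[\S2]{BCWWY}.

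\begin{lem}
\label{lem:process}
For $y\geq1$, there is a $\Sigma_{k+1}$-definable injection from $[0,y)$ to $[0,a)$ if and only if some process on $y$ has $|E_s|\leq a$ for all $s$.
\end{lem}

\begin{proof}
Given such a process, send $i$ to its position in any list $L_s$ containing it. Given an injection, enumerate $i$ once its value and a witness for that value have appeared. The restriction of the injection to $E_s$ is then coded, so $|E_s|\leq a$.
\end{proof}

\begin{dfn}
Let $c\geq2$. A rational of $M$ is \emph{$c$-large} if it is at least $c^{-j}$ for some standard $j$. A process on $y$ is \emph{$c$-fast} if $|E_s|/y$ is $c$-large for some $s$.
\end{dfn}

\begin{lem}
\label{lem:fast}
If every process is $2$-fast, then $\Arr(\Delta_{k+1})$ holds.
\end{lem}

\begin{proof}
Let $\Uf$ be a $\Delta_{k+1}$-definable ultrafilter on $n$, and let $u$ be its characteristic function. Since $\Uf$ is an ultrafilter,
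\[
u(A\sd B)\equiv u(A)+u(B)\pmod 2.
\]
Enumerate $A<2^n$ once a witness for $A\in\Uf$ or for $A\notin\Uf$ has appeared. This is a process on $2^n$, so some stage $E=E_s$ has $|E|\geq2^n/j$ with $j$ standard. The restriction $u\restr E$ is coded.

We use Ruzsa's covering argument. Each translate $A\sd E=\{A\sd B:B\in E\}$ has size $|E|$, so at most $j$ translates can be pairwise disjoint. Working outside $M$, choose a maximal pairwise disjoint family $A_1\sd E,\dots,A_r\sd E$. For every $A$, the translate $A\sd E$ meets one of these. Hence $A=A_i\sd B\sd B'$ for some $i\leq r$ and $B,B'\in E$, and then
\[
u(A)\equiv u(A_i)+u(B)+u(B')\pmod 2.
\]
As $r$ is standard, this gives a $\Delta_0$ definition of $\Uf$ from finitely many parameters. By $\Delta_0$ induction there is a $d$ with $[0,d)\notin\Uf$ and $[0,d+1)\in\Uf$. Thus $\{d\}\in\Uf$, and lemma~\ref{lem:uf} applies.
\end{proof}

Say that a set $C$ \emph{decides} $A$ if $C\subseteq A$ or $C\cap A=\emptyset$. A \emph{funnel on $n$} is a $\Sigma_{k+1}$-definable decreasing family $\langle C_s:s\in M\rangle$ of coded subsets of $[0,n)$, each with at least two elements, such that every coded subset of $[0,n)$ is decided by some $C_s$. Given a funnel, $\{A:\exists s\,(C_s\subseteq A)\}$ is a non-principal ultrafilter. Its complement is $\{A:\exists s\,(C_s\cap A=\emptyset)\}$, so it is $\Delta_{k+1}$-definable. By lemma~\ref{lem:uf}, the existence of a funnel refutes $\Arr(\Delta_{k+1})$.

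\begin{proof}[Proof of theorem~\ref{thm:definable}, part 1]
Assume $\Sigma_{k+1}$-$\WPHP$. By lemma~\ref{lem:process}, every process on $y$ has a stage with more than $\lfloor y/2\rfloor$ elements. So lemma~\ref{lem:fast} gives $\Arr(\Delta_{k+1})$.

Now suppose that $\Sigma_{k+1}$-$\GPHP$ fails at $a$, and let $n=2^{a+1}$. By lemma~\ref{lem:process} there is a process on $2^n$ whose lists $L_s$ all have length at most $a$. Read their entries as subsets of $[0,n)$. Start with $C=[0,n)$, and for each entry $A$ of $L_s$ in turn, replace $C$ by the larger of $C\cap A$ and $C\setminus A$, taking the former in a tie. The result $C_s$ is an elementary function of $n$ and $L_s$. It has at least $n/2^a=2$ elements, and it decides every entry of $L_s$. The sets $C_s$ decrease because the lists extend one another. They therefore form a funnel.
\end{proof}

\subsection{Cofinal extensions}

As in \cite{BCWWY}, we control definable injections by passing to cofinal extensions. An enumeration is interpreted in an extension by means of its defining formula. In a $\Gamma_k$-elementary extension of $M$, the stage $E_s$ keeps its code for every $s\in M$.

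A \emph{distribution on $p$} is a coded sequence of $p$ non-negative rationals with sum $1$. An enumeration $\langle P_s\rangle$ of a subset of $[0,p)$ is \emph{$c$-robust} if, for every distribution $\nu$ on $p$, some $\nu(P_s)$ is $c$-large. Point masses show that a $c$-robust enumeration is a process.

\begin{lem}
\label{lem:extension}
Let $M$ be a countable model of $T_k$, let $c\geq2$ be in $M$, and let $\langle Q_s\rangle$ be a process on $y$ which is not $c$-fast. Then $M$ has a countable, cofinal, $\Gamma_k$-elementary extension $M'\models T_k$ such that
\begin{enumerate}
\item some element of $M'$ below $y$ lies in no $Q_s$;
\item $M'$ has no new elements below $c$;
\item every $c$-robust process of $M$ is $c$-robust in $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a coded set $B\subseteq[0,y)$ \emph{large} if $|B|/y$ is $c$-large. Every large $B$ has the following two properties.
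\begin{enumerate}[label=(\alph*)]
\item Any coded function from $[0,y)$ to $[0,c)$ is constant on a large subset of $B$.
\item Let $\langle P_s\rangle$ be a $c$-robust process on $p$, and let $\langle\nu_i:i<y\rangle$ be a coded sequence of distributions on $p$. Then there are $s$, a $c$-large $\delta$, and a large $B'\subseteq B$ such that $\nu_i(P_s)\geq\delta$ for all $i\in B'$.
\end{enumerate}
Property (a) is the coded pigeonhole principle. For (b), let $\nu$ be the average of the $\nu_i$ over $i\in B$. Choose $s$ and a $c$-large $\delta$ with $\nu(P_s)\geq2\delta$, and put $B'=\{i\in B:\nu_i(P_s)\geq\delta\}$. Then $2\delta\leq|B'|/|B|+\delta$, so $B'$ is large.

There are only countably many instances of (a) and (b). Choose a decreasing $\omega$-sequence of large sets which deals with each of them, and let $G$ be the filter of coded sets that it generates. By (a), $G$ is an ultrafilter on $y$, and all its members are large. Let $M'$ consist of the coded functions from $[0,y)$ to $M$, modulo $G$. Identify $M$ with the constant functions. The extension is cofinal, because coded functions are bounded.

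\L o\'s's theorem holds for $\Gamma_k$ formulas, by induction on the formula. The relevant subsets of $[0,y)$ are coded, being $\Gamma_k$-definable. For a bounded existential quantifier, the least witnesses form a coded function. For an unbounded one inside a $\Sigma_k$ formula, we first bound the witnesses by strong collection. Hence the extension is $\Gamma_k$-elementary. Elementary functions are total in $M'$ and are computed pointwise, and pointwise least witnesses give the least number principle for $\Gamma_k$ formulas. Thus $M'\models T_k$.

For $s\in M$ the set $Q_s$ is not large, so it does not contain the class of the identity function. By cofinality this proves~1. Property (a) gives~2. Every distribution on $p$ in $M'$ is represented by a coded sequence of distributions in $M$, so (b) gives~3.
\end{proof}

We will iterate this lemma. Let $M_0\subseteq M_1\subseteq\cdots$ be a chain of cofinal $\Gamma_k$-elementary extensions, all models of $T_k$, and let $M^*$ be its union. The elementary chain argument shows that $M^*$ is a cofinal $\Gamma_k$-elementary extension of each $M_l$. It satisfies $T_k$, since each instance of exponentiation or of the least number principle for $\Gamma_k$ can be verified in a single $M_l$. By cofinality, a process in $M^*$ is a process in every $M_l$ containing its parameters. In particular, a process to which lemma~\ref{lem:extension} has been applied is not a process in $M^*$.

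Both constructions start from the following model. It is the model of definable elements of Paris and Kirby \cite{PK}, combined with a self-referential argument in the style of McAloon \cite{McAloon}.

\begin{lem}
\label{lem:start}
There is a countable nonstandard $M_0\models T_k$ with
\begin{enumerate}
\item a $\Sigma_{k+1}$-definable partial function $\Phi$ such that every element is $\Phi(i)$ for some standard $i$;
\item a $\Sigma_{k+1}$ formula $\Lambda$ which holds of no standard element, but holds of some element below any given nonstandard one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta$ be a maximal set of $\Sigma_{k+1}$ sentences which contains $\neg\mathrm{Con}(\PA)$ and is consistent with $\PA$. Let $K\models\PA+\Theta$, and let $M_0$ be the set of elements of $K$ which are $\Sigma_{k+1}$-definable without parameters. Then $M_0$ is a $\Sigma_{k+1}$-elementary substructure of $K$ and satisfies $\I\Sigma_k$ \cite{PK}, \cite[chapter~10]{Kaye91}. It is closed under exponentiation. It is nonstandard because it satisfies $\neg\mathrm{Con}(\PA)$. Using the $\Sigma_{k+1}$ satisfaction predicate, let $\Phi(i)$ be the first coordinate of the least pair $(x,w)$ in $K$ such that $w$ witnesses that the $i$th $\Sigma_{k+1}$ formula holds of $x$. This is a $\Sigma_{k+1}$ definition, and elementarity gives~1.

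By the diagonal lemma choose a $\Sigma_{k+1}$ formula $\Lambda(x)$ which says the following, provably in $\PA$: $x$ codes a triple $(\tau,i,\pi)$ such that $\tau$ is a true $\Sigma_{k+1}$ sentence, $\Phi(i)$ is defined and exceeds $x$, and $\pi$ is a $\PA$-proof of $\tau\to\neg\rho_i$. Here $\rho_i$ is the $\Sigma_{k+1}$ sentence
\[
\exists u\,\exists z\,(\Phi(i)=u\wedge z<u\wedge\Lambda(z)).
\]
Suppose $K\models\Lambda(x)$ with $x$ standard. Then $\pi$ is a genuine proof and $\tau$ holds in $K$, so $\rho_i$ fails in $K$. But $x$ is a witness for $\rho_i$, a contradiction.

Next let $\Phi(i)$ be nonstandard, with $i$ standard, and suppose that $\rho_i$ fails in $K$. By maximality of $\Theta$ there is a $\PA$-proof $\pi$ of $\tau\to\neg\rho_i$, for some $\Sigma_{k+1}$ sentence $\tau$ true in $K$. The code of $(\tau,i,\pi)$ is standard, hence below $\Phi(i)$, and so it satisfies $\Lambda$ in $K$. We have just seen that this is impossible. So $\rho_i$ holds in $K$, and elementarity gives~2.
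\end{proof}

\subsection{The separations}

Fix $M_0$ as in lemma~\ref{lem:start}, and a nonstandard $a\in M_0$.

\begin{proof}[Proof of theorem~\ref{thm:definable}, part 2]
Let $p=2^{a+2}$. Suppose that $i<a$ and that $\Phi(i)$ is a distribution on $p$. Split $[0,p)$ into $2^{i+2}$ intervals of length $2^{a-i}$, and let $J_i$ be the first of those to which $\Phi(i)$ gives the greatest weight. The partial function $i\mapsto J_i$ is $\Sigma_{k+1}$-definable. Let $P_s$ be the union of the intervals $J_i$ whose values have a witness at most $s$. Then
\begin{equation}
\label{eq:half}
|P_s|\leq\sum_{i<a}2^{a-i}<p/2\qquad\text{for all }s.
\end{equation}
Every distribution $\nu$ on $p$ is $\Phi(i)$ for a standard $i$, and then $\nu(J_i)\geq2^{-i-2}$. So $\langle P_s\rangle$ is $2$-robust.

Build a chain from $M_0$, arranging that every enumeration with parameters in the union is considered at some step. If at that step it is a process which is not $2$-fast, apply lemma~\ref{lem:extension} with $c=2$. Otherwise do nothing. Every process in the union $M^*$ was a process when it was considered, and the lemma was not applied to it, so it is $2$-fast. By lemma~\ref{lem:fast}, $M^*\models\Arr(\Delta_{k+1})$.

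The enumeration $\langle P_s\rangle$ is $2$-robust in every model of the chain, and hence is a process in $M^*$. By cofinality, \eqref{eq:half} holds in $M^*$. Lemma~\ref{lem:process} now shows that $\Sigma_{k+1}$-$\WPHP$ fails there.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:definable}, part 3]
Let $n=2^a$. We construct in $M_0$ a funnel on $n$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item Every $C_s$ has nonstandard size.
\item For every nonstandard $r$, some $C_s$ has $2^{|C_s|}\leq r$.
\item Every coded subset of $[0,n)$ is decided by some $C_s$.
\end{enumerate}
Enumerate two kinds of event: the numbers $d<a$ with $\Lambda(d)$, and the pairs $(i,A)$ with $i<a$, $A<2^n$ and $\Phi(i)=A$. To obtain $C_s$, start with $C=[0,n)$ and go through the list $L_s$ of events. The size of $C$ is always a power of two, say $2^x$.
\begin{itemize}
\item At an event $d$ with $d<x$, replace $C$ by its first $2^d$ elements.
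\item At an event $(i,A)$ with $2i+2\leq x$, replace $C$ by the first $2^{x-1}$ elements of the larger of $C\cap A$ and $C\setminus A$, taking the former in a tie.
\item Ignore all other events.
\end{itemize}
As before, this defines a decreasing $\Sigma_{k+1}$-definable family in any model of $T_k$.

For (i), let $x_0$ be the value of $x$ just after the last replacement of the first kind made along $L_s$, or $a$ if there is none. It is nonstandard by the choice of $\Lambda$. The later replacements are caused by distinct numbers $i$ with $2i+2\leq x_0$, so there are at most $x_0/2$ of them. The final value of $x$ is therefore at least $x_0/2$. For (ii), choose $d<a$ with $\Lambda(d)$ and $2^{2^d}\leq r$. After the event $d$ we have $x\leq d$. For (iii), write $A=\Phi(i)$ with $i$ standard. By (i), the event $(i,A)$ is not ignored.

Properties (i)--(iii) are preserved when lemma~\ref{lem:extension} is applied with a nonstandard $c$. The old sets $C_s$ keep their codes, so (i) follows from cofinality. If $r$ is a nonstandard element of the extension, then $\min(r,c)$ is an old nonstandard element, which gives (ii). For (iii), choose an old $s$ with $2^{|C_s|}\leq c$. For any new set $A$, the set $A\cap C_s$ is determined by a number below $2^{|C_s|}$, and is therefore old. Some $C_t$ with $t\geq s$ decides $A\cap C_s$, and hence decides $A$. The three properties also pass to the union of a chain.

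Now build a chain from $M_0$ in which every pair consisting of an enumeration $\langle Q_s\rangle$ and a nonstandard number $r$ is considered at some step. If the enumeration is then a process on $y$ with $|Q_s|\leq y/r$ for all $s$, apply lemma~\ref{lem:extension} with $c=\lfloor\log_2r\rfloor$. This is permitted because $c^j<r$ for all standard $j$. The union $M^*$ has a funnel, so $\Arr(\Delta_{k+1})$ fails in it. It has no process on any $y$ whose stages all have size at most $y/r$ with $r$ nonstandard. By lemma~\ref{lem:process}, it has no $\Sigma_{k+1}$-definable injection from $[0,rx)$ to $[0,x)$ for such an $r$ and any $x\geq1$.
\end{proof}

\section{Fishburn's possibility theorem}
\label{sec:fpt}

We show that non-dictatorial social welfare functions and cluster points of sequences in $2^\N$ can be computed from one another. Recall that $z^*$ is a \emph{cluster point} of $\langle z_v\rangle$ if for every $l$ there are arbitrarily large $v$ with $z_v\restr l=z^*\restr l$.

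\begin{lem}
\label{lem:cluster}
Let $\sigma$ be a non-dictatorial social welfare function on a domain with $V\subseteq\N$. Let $\langle z_v:v\in V\rangle$ be a sequence in $2^\N$ such that each $C_j=\{v:z_v(j)=1\}$ is a coalition. Put $z^*(j)=1$ if $\sa<_{\sigma(g_{C_j})}\sbb$, and $z^*(j)=0$ otherwise. Then $z^*$ is a cluster point of $\langle z_v\rangle$.
\end{lem}

\begin{proof}
By lemma~\ref{lem:ks} and induction on $l$, the set $\{v:z_v\restr l=z^*\restr l\}$ belongs to $\Uf_\sigma$. By lemma~\ref{lem:pivot} and induction, no $V\cap[0,l)$ does. So the former set is unbounded.
\end{proof}

\begin{lem}
\label{lem:dictators}
For an infinite countable society, let $\delta_v(i)=f_i(v)$ be the dictatorship of $v$. Every cluster point of $\langle\delta_v:v\in V\rangle$ is a non-dictatorial social welfare function. Conversely, every non-dictatorial social welfare function computes such a cluster point, uniformly in the society.
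\end{lem}

\begin{proof}
If $\sigma$ is a cluster point, then for all $i,j$ there are infinitely many $v$ with $f_i(v)=\sigma(i)$ and $f_j(v)=\sigma(j)$. This gives unanimity and independence, and shows that $d$ is overruled in $g_{\{d\}}$. For the converse, identify $\delta_v$ with the binary sequence of truth values of the statements $x\lesssim_{f_i(v)}y$, and apply lemma~\ref{lem:cluster}. Indices for the coalitions $C_j$ are supplied by $\mu$.
\end{proof}

\begin{lem}
\label{lem:society}
From a sequence $z=\langle z_v:v\in\N\rangle$ in $2^\N$ one can uniformly compute an infinite countable society $\mathcal{S}_z$ whose non-dictatorial social welfare functions are Medvedev equivalent to the cluster points of $z$, by reductions independent of $z$. Moreover, $\RCA_0^*$ proves that $\mathcal{S}_z$ exists, and that $z$ has a cluster point if $\mathcal{S}_z$ has a non-dictatorial social welfare function.
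\end{lem}

\begin{proof}
Let $V=\N$ and $X=\{\sa,\sbb,\scc\}$. Define $w_v\in2^\N$ by putting $w_v(2j)=z_v(j)$, and $w_v(2j+1)=1$ exactly when $v=j$. The coalitions are the sets $\{v:t(w_v\restr l)=1\}$ for finite tables $t:\{0,1\}^l\to\{0,1\}$. The profiles are the functions $v\mapsto t(w_v\restr l)$ for finite tables $t:\{0,1\}^l\to W$. Each is indexed by the code of its table, and numbers which are not codes name a fixed constant table. The odd coordinates provide the singletons. The Boolean operations, $\mu$ and $e$ are elementary operations on tables, and do not depend on $z$. So we have a countable society, provably in $\RCA_0^*$.

Given $\sigma$, lemma~\ref{lem:cluster} computes a cluster point $z^*$. The indices of the sets in its two inductions are elementary functions of $z^*\restr l$ and of $l$. Both are therefore inductions on sets which exist by $\Delta^0_1$ comprehension, and are available in $\RCA_0^*$.

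Given a cluster point $z^*$, interleave it with zeros to get a cluster point $w^*$ of $\langle w_v\rangle$. Then $\sigma(t)=t(w^*\restr l)$ is a cluster point of the dictatorships, and lemma~\ref{lem:dictators} applies.
\end{proof}

We use two results of Brattka, Gherardi and Marcone \cite{BGM}. The first is that finding a cluster point of a sequence in $2^\N$ is Weihrauch equivalent to $\WKL'$. The second is the following, whose short proof we include.

\begin{lem}
\label{lem:classes}
The sets of cluster points of computable sequences in $2^\N$ are exactly the nonempty $\Pi^0_1(\zj)$ subclasses of $2^\N$.
\end{lem}

\begin{proof}
A class is $\Pi^0_1(\zj)$ just when it consists of the sequences all of whose prefixes lie in some $\Pi^0_2$ set of strings. Sets of cluster points have this form, and are nonempty by compactness.

Conversely, let $P$ be a nonempty class of this form. Write its $\Pi^0_2$ set as $\{\rho:Y_\rho\text{ is infinite}\}$, with the sets $Y_\rho$ uniformly computably enumerable. List without repetition the strings $\tau$ such that $|Y_\rho|\geq|\tau|$ for every prefix $\rho$ of $\tau$, and extend each by zeros. Every prefix of a member of $P$ is listed, so the list is infinite and each member of $P$ is a cluster point. If $Y_\rho$ is finite, then only finitely many listed strings are comparable with $\rho$, so no cluster point extends $\rho$.
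\end{proof}

An oracle has \emph{PA degree over $\zj$} if it computes a member of every nonempty $\Pi^0_1(\zj)$ subclass of $2^\N$. One such class, $P^*$, consists of the $\{0,1\}$-valued functions which are diagonally non-computable relative to $\zj$. All its members have PA degree over $\zj$ \cite{JSo}.

\emph{Mihara's society} \cite{Mihara97,Mihara99} has $V=\N$ and any set $X$ of at least three alternatives. Its coalitions are the computable sets, and its profiles are all those satisfying (D2), so it is a domain. Following Mihara's notion of pairwise computability, we say that $Z$ \emph{computes} a social welfare function $\sigma$ for it if the following holds. For each pair $x,y$, some partial $Z$-computable function decides whether $x<_{\sigma(f)}y$, given any characteristic indices for the three sets of voters who in $f$ prefer $x$, prefer $y$, and are indifferent.

\begin{proof}[Proof of theorem~\ref{thm:fpt}]
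For part~1, $\ACA_0$ proves $\FPT$ by \cite[theorem~5.4]{Eastaugh}. Conversely, work in $\RCA_0^*+\FPT$ and let $\theta$ be a bounded formula. Put $z_v(j)=1$ exactly when $\exists u<v\,\theta(j,u)$. By lemma~\ref{lem:society} this sequence has a cluster point, which must be the characteristic function of $\{j:\exists u\,\theta(j,u)\}$. So $\Sigma^0_1$ comprehension holds. This yields $\Sigma^0_1$ induction, and then $\ACA_0$ \cite[lemma~III.1.3]{Simpson}.

Lemmas \ref{lem:dictators} and~\ref{lem:society} show that $\FPT$ is Weihrauch equivalent to the cluster point problem, which proves part~2. Together with lemma~\ref{lem:classes} they prove part~3. The first assertion of part~4 follows, by considering the society which corresponds to $P^*$.

Suppose that $Z$ computes a non-dictatorial social welfare function for Mihara's society. Choose a computable sequence whose set of cluster points is $P^*$. The sets $C_j$ of lemma~\ref{lem:cluster} are uniformly computable, so $Z$ computes the cluster point $z^*\in P^*$ defined there. Hence $Z$ has PA degree over $\zj$.

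Conversely, suppose that $Z$ has PA degree over $\zj$. By the low basis theorem \cite{JSo} there is a low function $H:\N^2\to\{0,1\}$ such that $H(i,v)$ is the output of program $i$ on input $v$ whenever that output is $0$ or $1$. Let $z_v(i)=H(i,v)$. The cluster points of this sequence form a nonempty $\Pi^0_1(H')$ class. Since $H'\equiv_{\mathrm T}\zj$, the oracle $Z$ computes one of them, say $z^*$.

Choose $v_0<v_1<\cdots$ such that $z_{v_l}$ converges to $z^*$. If $i$ is a characteristic index of $C$, then $C$ contains almost all the $v_l$ when $z^*(i)=1$, and only finitely many when $z^*(i)=0$. So the computable sets containing almost all the $v_l$ form a non-principal ultrafilter $\Uf$. Define $\sigma$ from $\Uf$ by \eqref{eq:rule}. It is a non-dictatorial social welfare function, and $x<_{\sigma(f)}y$ holds exactly when $z^*(i)=1$ for a characteristic index $i$ of $\{v:x<_{f(v)}y\}$. Thus $Z$ computes $\sigma$.
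\end{proof}

\begin{cor}
Mihara's society has no non-dictatorial social welfare function computable from $\zj$. It has one computable from an oracle $Z$ with $Z'\equiv_{\mathrm T}\zjj$.
\end{cor}

\begin{proof}
No member of $P^*$ is computable from $\zj$. By the low basis theorem relative to $\zj$, some member $Z$ has $Z'\equiv_{\mathrm T}\zjj$.
\end{proof}

\section{Conclusion and further work}
\label{sec:conclusion}

The combinatorial part of Arrow's theorem needs no induction. Its strength comes from the passage from an ultrafilter to a single voter. For a table this requires only bounded induction, and for Eastaugh's finite societies it requires exactly $\Sigma^0_1$ induction. For a definable rule on the unrestricted domain, it is enough to know the outcome on a fixed positive proportion of the coalitions. This is why a weak pigeonhole principle can take the place of induction.

Lemma~\ref{lem:uf} gives a combinatorial equivalent of $\Arr(\Delta_{k+1})$, but we have not identified this scheme with any previously studied principle. Theorem~\ref{thm:definable} rules out collection and the usual weak pigeonhole principles. It would be interesting to know whether other impossibility theorems, in particular that of Gibbard and Satterthwaite, have the same strength for definable rules.

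\begin{thebibliography}{99}

\bibitem{Armstrong}
T.~E. Armstrong. Arrow's theorem with restricted coalition algebras. \emph{Journal of Mathematical Economics}, 7:55--75, 1980.

\bibitem{Arrow}
K.~J. Arrow. \emph{Social Choice and Individual Values}. Wiley, second edition, 1963.

\bibitem{Barbera}
S.~Barber\`a. Pivotal voters: a new proof of Arrow's theorem. \emph{Economics Letters}, 6:13--16, 1980.

\bibitem{BCWWY}
D.~Belanger, C.~T. Chong, W.~Wang, T.~L. Wong, and Y.~Yang. Where pigeonhole principles meet K\"onig lemmas. \emph{Transactions of the American Mathematical Society}, 374, 2021. arXiv:1912.03487.

\bibitem{BGM}
V.~Brattka, G.~Gherardi, and A.~Marcone. The Bolzano--Weierstrass theorem is the jump of weak K\H{o}nig's lemma. \emph{Annals of Pure and Applied Logic}, 163:623--655, 2012.

\bibitem{DP}
C.~Dimitracopoulos and J.~Paris. The pigeonhole principle and fragments of arithmetic. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik}, 32:73--80, 1986.

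\bibitem{Eastaugh}
B.~Eastaugh. Arrow's theorem, ultrafilters, and reverse mathematics. \emph{The Review of Symbolic Logic}. arXiv:2306.06471, version dated 26 February 2024.

\bibitem{Fishburn}
P.~C. Fishburn. Arrow's impossibility theorem: concise proof and infinite voters. \emph{Journal of Economic Theory}, 2:103--106, 1970.

\bibitem{Geanakoplos}
J.~Geanakoplos. Three brief proofs of Arrow's impossibility theorem. \emph{Economic Theory}, 26:211--215, 2005.

\bibitem{HP}
P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{IBC}
G.~Istrate, C.~Bonchi\c{s}, and A.~Cr\u{a}ciun. Kernelization, proof complexity and social choice. In \emph{ICALP 2021}. arXiv:2104.13681.

\bibitem{JSo}
C.~G. Jockusch, Jr. and R.~I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Transactions of the American Mathematical Society}, 173:33--56, 1972.

\bibitem{JSt}
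C.~G. Jockusch, Jr. and F.~Stephan. A cohesive set which is not high. \emph{Mathematical Logic Quarterly}, 39:515--530, 1993.

\bibitem{Kaye91}
R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{Kaye95}
R.~Kaye. The theory of $\kappa$-like models of arithmetic. \emph{Notre Dame Journal of Formal Logic}, 36:547--559, 1995.

\bibitem{KS}
A.~P. Kirman and D.~Sondermann. Arrow's theorem, many agents, and invisible dictators. \emph{Journal of Economic Theory}, 5:267--277, 1972.

\bibitem{Krajicek}
J.~Kraj\'{\i}\v{c}ek. \emph{Proof Complexity}. Cambridge University Press, 2019.

\bibitem{Kreuzer}
A.~P. Kreuzer. The cohesive principle and the Bolzano--Weierstra{\ss} principle. \emph{Mathematical Logic Quarterly}, 57:292--298, 2011.

\bibitem{LMNS}
S.~Lempp, J.~S. Miller, A.~Nies, and M.~Soskova. Maximal towers and ultrafilter bases in computability. arXiv:2106.00312, 2021.

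\bibitem{McAloon}
K.~McAloon. Completeness theorems, incompleteness theorems and models of arithmetic. \emph{Transactions of the American Mathematical Society}, 239:253--277, 1978.

\bibitem{Mihara97}
H.~R. Mihara. Arrow's theorem and Turing computability. \emph{Economic Theory}, 10:257--276, 1997.

\bibitem{Mihara99}
H.~R. Mihara. Arrow's theorem, countably many agents, and more visible invisible dictators. \emph{Journal of Mathematical Economics}, 32:267--287, 1999.

\bibitem{PK}
J.~B. Paris and L.~A.~S. Kirby. $\Sigma_n$-collection schemas in arithmetic. In \emph{Logic Colloquium '77}, pages 199--209. North-Holland, 1978.

\bibitem{Sen}
A.~K. Sen. \emph{Collective Choice and Social Welfare}. Holden-Day, 1970.

\bibitem{Simpson}
S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

\bibitem{SS}
S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Annals of Pure and Applied Logic}, 31:289--306, 1986.

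\end{thebibliography}

\end{document}
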